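# Escaping orbits and the circle packing question for Hamiltonian mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott, Holmes and Milburn asked whether the circular resonances of their planar, hyperbolic and spherical kicked maps are dense in phase space. We answer this question for the hyperbolic map, for every kick strength and almost every frequency. The resonances lie in a compact set, and they are not dense in any connected open set unless it lies inside a single resonance. The set they leave uncovered is the closure of an open set of escaping orbits. The unstable set nevertheless has empty interior. For the spherical map we show, for typical parameters, that the resonances pack either the whole sphere or no part of it.

## I. Introduction

A map which moves two halves of a surface rigidly can still have a very intricate phase portrait. Scott, Holmes and Milburn [1] obtained three such maps from kicked Hamiltonians, one for each geometry of constant curvature. Their stable periodic orbits are surrounded by discs, called resonances. The main question left open in [1] is whether these discs are dense, so that the residual set is a circle packing. Scott [2] later conjectured that this is so for all three maps, and supported the spherical case numerically. Ashwin [3] made a related conjecture, on the area of the residual set, for the sawtooth standard map.

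The rigorous results known to us leave the question open. Some piecewise rotations through special rational angles can be analysed completely by selfsimilarity [4]. For the planar map with an irrational angle, Goetz and Quas [5] proved recurrence, and Cheung, Goetz and Quas [6] showed that one family of resonances has asymptotic density $3\log 2-\pi^2/8$. In the hyperbolic plane, Tabachnikov [7] showed that a hyperbolic periodic orbit on the circle at infinity produces escaping orbits of a dual billiard. Dogru and Tabachnikov [8] found polygonal tables for which all orbits escape.

Here we settle the hyperbolic case for almost all parameters. Tabachnikov's mechanism, together with a theorem of Khanin and Vul [9], gives escaping orbits near infinity. This says nothing about the central region, where the resonances appear to form a packing. Our main step is to prove that escaping orbits fill the gaps there as well. We do so by showing that a compact invariant set meets the line of discontinuity in a set which is invariant, up to length zero, under the slip along that line. On a line of infinite length such a set must be null.

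The conclusion separates two statements which are identified in [2]: that the resonances are dense, and that the unstable set has empty interior. For the hyperbolic map the first is false and the second is true.

Section II treats the hyperbolic map and Section III applies the same lemmas to the sphere. In Section IV we describe what remains open.

## II. Hyperbolic Map

The Hamiltonian is
$$H(\mathbf K,t)=\omega K_3+\mu|K_1|\sum_{n=-\infty}^{\infty}\delta(t-n),$$
with $\mu>0$ and $\omega\in[0,2\pi)$, on the hyperboloid $K_3^2-K_1^2-K_2^2=1$, $K_3>0$. We use the coordinates
$$\mathbf K=(\sinh h,\ \cosh h\sinh u,\ \cosh h\cosh u).$$
Then $u$ is arclength on the line $\ell=\{h=0\}$, the distance to $\ell$ is $|h|$, and the area element is $\cosh h\,dh\,du$. We write $|A|$ for the area of a set $A$, or for its length if $A\subset\ell$.

Let $R$ be the rotation through $\omega$ about the $K_3$ axis, and let $G_\pm(h,u)=(h,u\pm\mu)$. These are isometries. The mapping of [1] is the area preserving bijection
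$$F=RG,\qquad G(h,u)=(h,\ u+\mu\,\mathrm{sgn}\,h),\qquad \mathrm{sgn}\,0=0. \tag{1}$$
We put $F_\pm=RG_\pm$ and $H_\pm=\{\pm h\ge0\}$.

As in [1], an orbit is *stable* if it avoids $\ell$, and the *unstable set* is the closure of $\bigcup_{n\in\mathbb Z}F^n\ell$. The *sequence* of a point $z$ is $\{\mathrm{sgn}\,h(F^nz)\}_{n\in\mathbb Z}$. A *resonance* is the interior of the set of points sharing the sequence of a given stable periodic point. Distinct resonances are disjoint. Each point of a resonance stays at a fixed distance from the periodic orbit, so its own orbit is bounded. The *residual set* is the complement of the union of all resonances.

We need two further notions.

- A *word* is a composition of $n\ge1$ maps, each equal to $F_+$ or $F_-$. A *connection* is a word which maps $\ell$ onto itself.
- An *extended orbit* is a sequence $\{z_n\}_{n\in\mathbb Z}$ with $z_n\in H_{s_n}$ and $z_{n+1}=F_{s_n}z_n$ for some signs $s_n=\pm$.

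In an extended orbit the successor of $z\notin\ell$ is $Fz$, and the predecessor of $z\notin R\ell$ is $F^{-1}z$. By a diagonal argument, every sequence of extended orbits in a fixed compact set has a subsequence converging termwise to an extended orbit.

Now consider the conformal disc model, with polar angle $\phi$. The ends of $\ell$ are $\phi=\pm\pi/2$. They are fixed by both $G_+$ and $G_-$, so $F$ induces a homeomorphism
$$f(\phi)=g(\phi)+\omega$$
of the circle at infinity. Applying $G_+$ to the null vector $(\cos\phi,\sin\phi,1)$ gives
$$\tan g(\phi)=\frac{\sin\phi\cosh\mu+\sinh\mu}{\cos\phi},\qquad g'(\phi)=\frac1{\cosh\mu+\sin\phi\sinh\mu} \tag{2}$$
for $|\phi|<\pi/2$, and $g(\phi+\pi)=g(\phi)+\pi$. Thus $f$ has a break at each end of $\ell$. At both breaks the right derivative is $e^{2\mu}$ times the left.

Let $\Omega_\mu$ be the set of $\omega$ for which $f$ has a periodic orbit, that is, a rational rotation number. For the basic theory of circle homeomorphisms see [10]. We use the following result only to measure $\Omega_\mu$.

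**Theorem** [9]: Let $g$ be an orientation preserving circle homeomorphism which is $C^3$, with positive derivative, on the closed interval obtained by cutting the circle at one point. Suppose that its one-sided derivatives at that point differ. Then $g+\omega$ has rational rotation number for almost every $\omega$.

**Proposition 1:** Fix $\mu>0$.

1. The interior of $\Omega_\mu$ is dense and has full measure.
2. For every $\omega\in\Omega_\mu$ there is an open half-plane of points with unbounded orbits. Hence the resonances are not dense.
3. For all but countably many $\omega$, no word is parabolic and no word maps an end of $\ell$ to an end of $\ell$.

**Proof:** (1) On the circle $\mathbb R/\pi\mathbb Z$ the map $g$ has a single break, so the theorem applies and $\Omega_\mu$ has full measure. The rotation number is monotone in $\omega$, so $\Omega_\mu$ is a countable union of intervals. Removing their endpoints leaves an open set of full measure.

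(2) Let $q$ be the period of a periodic orbit of $f$. At a break, the one-sided derivatives of $f^q$ have ratio $e^{2\mu k}$ with $k\ge1$. So $f^q$ is not the identity, and there is an open arc $I$ on which $f^q$ has no fixed points and which has one fixed endpoint. Shorten $I$, keeping that endpoint, until $I,fI,\dots,f^{q-1}I$ contain no break.

Let $P$ be the open half-plane facing $I$, bounded by the geodesic joining the endpoints of $I$. On $P$ the map $F^q$ equals a single word $W$, and either $WP\subset P$ or $W^{-1}P\subset P$. Since $W$ fixes a point at infinity and is not the identity, all its orbits tend to infinity. So every point of $P$ has an unbounded forward or backward orbit under $F$.

(3) There are countably many words, so we may consider just one, of length $n$. In $SU(1,1)$ we have $R=\mathrm{diag}(e^{i\omega/2},e^{-i\omega/2})$, and the diagonal entries of $G_\pm$ equal $\cosh(\mu/2)$. The trace of the word is therefore a Laurent polynomial in $e^{i\omega/2}$ with top term $\cosh^n(\mu/2)\,e^{in\omega/2}$. It equals $\pm2$ for only finitely many $\omega$.

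Also, the lifted image of an end of $\ell$ under the word increases strictly with $\omega$. It lies in $\pi/2+\pi\mathbb Z$ for only finitely many $\omega$. $\Box$

Call $\omega$ *typical* if it lies in $\Omega_\mu$ and has the property in (3). For every $\mu>0$, almost every $\omega$ is typical, and a typical $\omega$ has no connection. Let $B$ be the set of points which lie on a bounded extended orbit.

**Theorem 1:** Let $\mu>0$ and let $\omega$ be typical. There is an open invariant set $E$ of stable orbits, each tending to infinity in both directions of time, such that the following hold.

1. The set $B$ is compact and $|B\cap\ell|=0$. Its interior is the union of the resonances, which are all round discs.
2. Almost every point outside $B$ lies in $E$, and the residual set is the closure of $E$.
3. The unstable set has empty interior.

In particular, any connected open set in which the resonances are dense is contained in a single resonance.

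The proof uses two lemmas. The first is a standard convexity argument (compare [11]).

**Lemma 1:** Suppose there is no connection. Then every resonance is a round disc, and every bounded open $F$-invariant set which misses $\ell$ is covered by resonances.

**Proof:** Let $V$ be an open ball in such a set. Every $F^nV$, $n\in\mathbb Z$, is a ball on one side of $\ell$, so all points of $V$ have the same sequence. The total area is finite, so $F^nV$ meets $V$ for some $n\ge1$. The sequence then has period $n$.

Let $X$ be the set of all points with this sequence and let $W$ be the word given by one period. Then $X$ is an intersection of half-planes, hence convex, and $WX=X$. Since $W$ has bounded orbits, it is a rotation about some point $c$. A power of $W$ equal to the identity would be a connection, so the angle is an irrational multiple of $\pi$.

The balls $W^jV$ therefore cover an annulus about $c$. By convexity $X$ contains the enclosed disc. Thus $c$ is a stable periodic point and $V$ lies in its resonance.

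In the same way, any resonance is an open convex subset of a half-plane which is invariant under an irrational rotation. It is therefore a round disc. $\Box$

The second lemma is the main step. Let $Y$ be a compact set which is a union of extended orbits, and put
$$Y_\pm=\{z\in Y\cap H_\pm:\ F_\pm z\in Y\},\qquad A_\pm=Y_\pm\cap\ell .$$
These sets are compact, and we regard $A_\pm$ as sets of values of $u$. Every point of $Y$ has a successor and a predecessor in $Y$. Writing $Y'=R^{-1}Y$, we therefore have
$$Y=Y_+\cup Y_-,\qquad Y'=G_+Y_+\cup G_-Y_- . \tag{3}$$
Thus $Y$ and $Y'$ are the same set seen just before and just after a kick.

**Lemma 2:** Suppose there is no connection. Then, up to sets of length zero,
$$A_++\mu=A_--\mu\qquad\text{and}\qquad A_+=A_- . \tag{4}$$

**Proof:** We may assume that $Y$ is nonempty. Let $d$ and $d'$ be the distances to $Y$ and $Y'$, so that $d(Rz)=d'(z)$. If $z\notin\ell$, the open ball of radius $|h(z)|$ about $z$ lies on one side of $\ell$. There $G$ is an isometry carrying $Y$ onto $Y'$. Hence
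$$d(z)<|h(z)|\quad\Longrightarrow\quad d'(Gz)=d(z). \tag{5}$$
For small $\varepsilon>0$ define
$$P_\varepsilon=\{z:\ 0<d'(z)=|h(z)|<\varepsilon\},\qquad Z_\varepsilon=\{z:\ |h(z)|<d(z)<\varepsilon\}.$$

We first estimate $|Z_\varepsilon|$. If $z\in Z_\varepsilon$, its nearest point $p$ on $\ell$ is not in $Y$, and $d(p)<2\varepsilon$. The sets $\{p\in\ell:0<d(p)<2\varepsilon\}$ have finite length and decrease to the empty set as $\varepsilon\to0$. Their lengths therefore tend to zero, and
$$|Z_\varepsilon|=o(\varepsilon). \tag{6}$$

Next we show that $|P_\varepsilon|\le|Z_\varepsilon|$. Let $T=GR$. For $z\in P_\varepsilon$ put $z_n=F^{n-1}Rz$, $n\geq1$, so that $Gz_n=T^nz$. Discard the null set of $z$ for which some $z_n$ lies on $\ell$. Then $z_n=WRz$, where $W$ is a word or the identity.

We have $WR\ell=WF_+\ell\ne\ell$, because there is no connection. So the linear forms $K_1$ and $K_1\circ WR$ are not proportional, and the equation $|h(WRz)|=|h(z)|$ holds on at most two geodesics. After discarding these for all $W$ we may assume that
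$$|h(z_n)|\ne|h(z)|\qquad\text{for all } n\ge1. \tag{7}$$

Let $Q_n$ be the set of remaining $z\in P_\varepsilon$ for which none of $z_1,\dots,z_n$ lies in $Z_\varepsilon$. Thus $Q_0$ has the same area as $P_\varepsilon$. Take $z\in Q_n$ and put $r=|h(z)|$, so that $d(z_1)=d'(z)=r$.

Suppose that $d(z_j)=r$ for some $j\le n$. Since $z_j\notin Z_\varepsilon$ we have $|h(z_j)|\ge r$, and the inequality is strict by (7). Then (5) gives $d(z_{j+1})=d'(T^jz)=r$. By induction,
$$d'(T^jz)=r<|h(T^jz)|,\qquad 1\le j\le n.$$
In particular none of these points $T^jz$ lies in $P_\varepsilon$.

It follows that the sets $T^nQ_n$, $n\ge0$, are pairwise disjoint. They all lie in $\{d'<\varepsilon\}$, which has finite area, so $|Q_n|\to0$. Moreover the sets $RT^n(Q_n\setminus Q_{n+1})$ are disjoint subsets of $Z_\varepsilon$. Hence
$$|P_\varepsilon|=\sum_{n\ge0}|Q_n\setminus Q_{n+1}|\le|Z_\varepsilon|=o(\varepsilon). \tag{8}$$

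Now let $M=(A_++\mu)\setminus(A_--\mu)$. For $u\in M$ the point $(0,u)$ belongs to $G_+Y_+$, and lies at a positive distance $2\eta(u)$ from $G_-Y_-$. Consider $z=(h,u)$ with $-\min(\eta(u),\varepsilon)<h<0$. Its distance from $G_+Y_+\subset H_+$ is exactly $|h|$, and its distance from $G_-Y_-$ is greater. By (3), $z\in P_\varepsilon$. Therefore
$$\liminf_{\varepsilon\to0}\ |P_\varepsilon|/\varepsilon\ \ge\ |M|,$$
and (8) gives $|M|=0$. Exchanging the two sides of $\ell$ completes the proof of the first equality in (4).

For the second we reverse time. The map $R^{-1}G^{-1}$ is (1) with parameters $(-\omega,-\mu)$, and the argument above did not use the signs of the parameters. Up to end factors $G_\pm^{\pm1}$, which preserve $\ell$, its words are inverses of words of $F$. So it has no connection.

If $\{z_n\}$ is an extended orbit of $F$ with signs $s_n$, then $\{G_{s_{-n}}z_{-n}\}$ is an extended orbit of the reversed map. Hence $Y'$ is a union of such orbits, with $A_\pm\pm\mu$ in place of $A_\pm$. The first equality, applied to $Y'$, reads $A_+=A_-$. $\Box$

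Both theorems use the following consequence.

**Corollary:** Suppose there is no connection and $|A_+|=0$. Then $|Y\cap\ell|=0$, and the interior of $Y$ is covered by resonances.

**Proof:** By (3) and (4), $Y$ meets both $\ell$ and $R\ell$ in sets of length zero. Its interior therefore misses both lines. Away from these lines $F$ and $F^{-1}$ are local isometries mapping $Y$ into $Y$. So the interior of $Y$ is invariant, and Lemma 1 applies. $\Box$

**Proof of Theorem 1:** Since $\omega$ is typical, no break of $f$ is periodic. Near a periodic point, the return map of $f$ is thus a single word. This word fixes a point at infinity and is neither parabolic nor the identity, so it is hyperbolic. Hence $f$ has finitely many periodic orbits, each attracting or repelling. Every point of the circle which is not a repelling periodic point converges to an attracting orbit.

For each attracting orbit choose a small open arc about one of its points. Take it so small that the return map sends it into itself, and its forward images contain no break and shrink onto the orbit. Let $N_+$ be the union of the open half-planes facing these arcs and their forward images. Define $N_-$ similarly, using the repelling orbits and backward images. Then:

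- $N_+$ misses $\ell$, and $FN_+\subset N_+$;
- $N_-$ misses $\ell$ and $R\ell$, and $F^{-1}N_-\subset N_-$;
- any compact set is disjoint from $F^nN_+$ and $F^{-n}N_-$ for all large $n$.

The maps $F_\pm$ extend continuously to the closed disc and agree at the ends of $\ell$. So if extended orbits start at points converging to a boundary point $\xi$, their $k$th terms converge to $f^k\xi$. Each $\xi$ either lies in an arc of $N_-$ or has an iterate in an arc of $N_+$. By compactness of the circle, there are a compact set $C$ and an integer $k$ such that every extended orbit satisfies
$$z_n\notin C\quad\Longrightarrow\quad z_n\in N_-\ \text{ or }\ z_{n+k}\in N_+ . \tag{9}$$

A fixed $z_0$ lies in only finitely many of the sets $F^{-n}N_-$ and $F^nN_+$, $n\ge0$. So (9) shows that an extended orbit which never meets $N_+$ is bounded in forward time. Likewise one which never meets $N_-$ is bounded in backward time. A bounded extended orbit meets neither set, and so lies in $C$. Hence $B$ is compact.

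Apply Lemma 2 to $Y=B$. By (4), $A_++2\mu=A_+$ up to length zero. Since $A_+$ is bounded, $|A_+|=0$. The Corollary shows that $|B\cap\ell|=0$ and that the interior of $B$ is covered by resonances. Conversely, each resonance is an open subset of $B$. Together with Lemma 1, this proves (1).

Let $E$ be the set of points whose orbits are stable and meet both $N_+$ and $N_-$. Such an orbit has only finitely many points outside $N_+\cup N_-$, so $E$ is open. It is invariant and disjoint from $B$, and its orbits tend to infinity in both directions.

The points with unstable orbits form a set of area zero. A stable orbit outside $B\cup E$ is bounded in exactly one direction of time. Such orbits also form a null set. Indeed, let $X$ be the set of points whose backward orbits remain in a given ball. It has finite area and $F^{-1}X\subset X$, so it is invariant up to area zero. Almost every point of $X$ therefore has a bounded forward orbit. The other direction of time is the same.

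Thus $E$ has full measure in the open complement of $B$, and is dense in it. By (1), the closure of this complement is the residual set. This proves (2).

The union of $E$ and the resonances is now open and dense. It consists of stable orbits, so it misses the unstable set. This proves (3).

Finally, an open set in which the resonances are dense lies in the closed set $B$, and hence in its interior. That interior is a disjoint union of open discs, so a connected subset lies in one of them. $\Box$

The number of resonances need not be infinite. By (2), the maximum of $g(\phi)-\phi$ is
$$\alpha_0=2\arcsin\left(\tanh\frac\mu2\right).$$
Thus $f$ has a fixed point for $2\pi-\alpha_0\le\omega<2\pi$. The left endpoint of this interval is the value $2\pi f_{11}(\mu)$ found in [1], at which the period 1 orbits are destroyed.

**Proposition 2:** If $2\pi-\alpha_0\le\omega<2\pi$, then $F$ has no stable periodic orbit.

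**Proof:** Put $\alpha=2\pi-\omega$ and choose $\xi\in(-\pi/2,\pi/2)$ with $g(\xi)=\xi+\alpha$. Let $S(a,b)$ denote the sector $a\le\phi\le b$ of the disc. By convexity, $G_+$ maps $S(\xi,\pi/2)$ into $S(\xi+\alpha,\pi/2)$. Hence $F_+$ maps $S(\xi,\pi/2)$ into itself.

A stable orbit passing from $H_-$ to $H_+$ lands in $H_+\cap RH_-=S(\pi/2-\alpha,\pi/2)$. This lies in $S(\xi,\pi/2)$, since $\xi+\alpha=g(\xi)\le\pi/2$. The orbit therefore never returns to $H_-$.

A stable periodic orbit would thus be a periodic orbit of $F_+$ or of $F_-$. These isometries fix $\xi$ and $\xi+\pi$ respectively, and neither is the identity. So they have no periodic points inside the disc. $\Box$

## III. Spherical Map

On the unit sphere the Hamiltonian is
$$H(\mathbf J,t)=\omega J_3+\mu|J_1|\sum_{n=-\infty}^{\infty}\delta(t-n).$$
In the coordinates $\mathbf J=(\sin h,\ \cos h\cos u,\ \cos h\sin u)$ the mapping is again (1). Now $\ell$ is a great circle and $u$ is taken modulo $2\pi$. We keep the definitions of Section II.

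Lemmas 1 and 2 and the Corollary hold with the same proofs. One reads hemisphere for half-plane, $J_1$ for $K_1$, and $\cos h\,dh\,du$ for the area element. In Lemma 1 the annulus lies in an open hemisphere, and the enclosed disc is the smaller of the two caps.

**Theorem 2:** Let $\mu/\pi$ be irrational and suppose there is no connection. Then exactly one of the following holds.

1. The resonances are dense, and the residual set is a circle packing of the sphere.
2. The resonances accumulate on a subset of $\ell$ of length zero, and the residual set is the closure of its interior. Any connected open set in which the resonances are dense is contained in a single resonance.

For each such $\mu$ there is no connection for all but countably many $\omega$. There is also none when $\omega=\mu=\pi(\sqrt5-1)$.

**Proof:** Let $Y$ be the closure of the union of the resonances. It is a union of extended orbits. By Lemma 2, $A_+$ is invariant up to length zero under the irrational rotation $u\mapsto u+2\mu$. This rotation is ergodic, so $|A_+|$ is $0$ or $2\pi$.

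If $|A_+|=0$, the Corollary shows that $|Y\cap\ell|=0$ and that the interior of $Y$ is the union of the resonances. The residual set is then the closure of the open complement of $Y$. The last assertion of (2) follows as in Theorem 1.

If $|A_+|=2\pi$, the closed set $A_+$ is all of $\ell$. By (3), $Y$ contains $\ell$ and $R\ell$. Successors and predecessors are unique away from these circles, so the complement of $Y$ is an open invariant set missing $\ell$. By Lemma 1 it is covered by resonances, and so it is empty. This gives (1).

A word $W$ of length $n$ is a connection precisely when its matrix entry $W_{11}$ equals $\pm1$. The vector $v=(1,-i,0)/\sqrt2$ satisfies $Rv=e^{i\omega}v$ and $v^*G_\pm v=\cos^2(\mu/2)$, and $G_\pm$ fixes the $J_1$ axis. Hence $W_{11}$ is a trigonometric polynomial in $\omega$ with top term $\frac12\cos^{2n-2}(\mu/2)\,e^{in\omega}$. This term is nonzero, so each word excludes only finitely many $\omega$.

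When $\mu=\omega$, the entry $W_{11}$ is a Laurent polynomial in $e^{i\omega}$ with algebraic coefficients. It is not constant, since $W_{11}=1-n^2\omega^2/2+O(\omega^3)$ near $\omega=0$. At $\omega=\pi(\sqrt5-1)$ the number $e^{i\omega}$ is a value of $(-1)^{\sqrt5-1}$, which is transcendental by the Gelfond–Schneider theorem [12]. Hence $W_{11}\ne\pm1$ there. $\Box$

## IV. Discussion and Conclusion

For every $\mu>0$ and almost every $\omega$, the hyperbolic map does not produce a circle packing. This answers the question of [1], and disproves the conjecture of [2], in that geometry. The failure is not confined to a neighbourhood of infinity. Every point outside the resonances, including every point on their boundaries, is a limit of points of $E$.

Theorem 2 covers the parameters $\omega=\mu=\pi(\sqrt5-1)$ studied in [1, 2]. To prove the packing conjecture there, it is enough to show that the resonances accumulate on a subset of $\ell$ of positive length. It is also enough to show that they are dense in one ball, however small, which is not contained in a resonance. We have not decided which alternative of Theorem 2 occurs.

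Several other questions remain open. Theorem 1 shows that the part of $B$ outside the resonances is nowhere dense, but we have not shown that it has zero area. Nor do we know whether the number of resonances is finite for typical $\omega$. The planar map is not treated here, since the closure of its resonances is unbounded and Lemma 2 requires compactness.

Finally, Proposition 1 shows that the hyperbolic map can give a circle packing only when the rotation number of $f$ is irrational. For each $\mu$ these frequencies form a nowhere dense set of measure zero, and we do not know whether a packing occurs at any of them.
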